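\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}[1]{\mathbf{#1}}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\inte}{int}
\spnewtheorem*{maintheorem}{Theorem}{\bfseries}{\itshape}

\title{Elementary Proofs of Circuit Bounds for\\ Counterexamples to the Hirsch Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{ }
\authorrunning{ }
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The circuit diameter conjecture asserts that the Hirsch bound holds once edge steps are replaced by maximal steps along circuits. Black, Borgwardt, and Brugger tested it on the polytopes behind the monotone and bounded Hirsch counterexamples. They showed, with computer assistance, that Todd's polytope has monotone circuit diameter $4$, and that the three $5$-dimensional spindles of Santos and of Matschke, Santos, and Weibel have circuit length at most $5$, also after mild perturbations. We give self-contained proofs of both theorems that can be checked by hand.

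For Todd's polytope, six explicit walks and a lemma on $3$-polytopes replace an enumeration of $7112$ orientations. For the spindles, one edge step reduces the problem to dimension four, where Euler's formula settles it. This argument covers all three spindles and their perturbations at once, and it needs no information about their graphs.
\end{abstract}

%---------------------------------------------------------------------
\section{Introduction}

According to the Hirsch conjecture, any two vertices of a $d$-dimensional polyhedron with $f$ facets should be joined by a path of at most $f-d$ edges. Klee and Walkup \cite{kw} refuted this for unbounded polyhedra, Todd \cite{todd} for walks that must improve a linear objective function, and Santos \cite{santos} for polytopes. Smaller bounded examples are due to Matschke, Santos, and Weibel \cite{msw}.

Borgwardt, Finhold, and Hemmecke \cite{bfh} asked whether the bound can be saved by allowing more directions. The Hirsch counterexamples are the obvious test cases. The unbounded one was treated in \cite{bsy,sy}, and the other two by Black, Borgwardt, and Brugger \cite{bbb}. Our purpose is to simplify the proofs of the two main theorems of \cite{bbb}. Section~\ref{sec:background} fixes the terminology, and Section~\ref{sec:contributions} states the theorems and compares the proofs.

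\subsection{Circuit Walks and the Circuit Diameter Conjecture}\label{sec:background}

Let $P=\{\bb x\in\R^d\colon B\bb x\le\bb d\}$ be a full-dimensional polytope with one inequality for each facet.

\begin{definition}[Circuits]
A vector $\bb g\ne\bb 0$ is a circuit of $P$ if it is parallel to $d-1$ facets with linearly independent normals.
\end{definition}

This is equivalent to the usual condition that $B\bb g$ has minimal support. We do not normalize circuits; up to scaling there are finitely many.

\begin{definition}[Circuit Walk]
A circuit walk of length $k$ is a sequence $\bb y_0,\dots,\bb y_k$ in $P$ such that every step $\bb y_i-\bb y_{i-1}$ is a circuit and cannot be prolonged beyond $\bb y_i$ within $P$. The walk is monotone for an objective function $\bb c$ if $\bb c^\top\bb y_0>\dots>\bb c^\top\bb y_k$.
\end{definition}

Every edge walk is a circuit walk. The \emph{circuit diameter conjecture} \cite{bfh} says that $f-d$ circuit steps suffice to get from any vertex to any other. A bound polynomial in $f-d$ was recently obtained by Natura \cite{natura}. The \emph{monotone circuit diameter} of $P$ is the least $k$ such that, for every $\bb c$, every vertex has a monotone circuit walk of length at most $k$ to a vertex minimizing $\bb c$.

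A \emph{spindle} with \emph{apices} $\bb u$ and $\bb v$ is a polytope $(C+\bb u)\cap(-D+\bb v)$, where $C$ and $D$ are pointed polyhedral cones that contain $\bb v-\bb u$ in their interiors. Its \emph{circuit length} is the least $k$ such that each apex has a circuit walk of length at most $k$ to the other. By a \emph{mild perturbation} we mean any sufficiently small change of the inequalities after which those of each apex are still tight at a common point. This includes all nearby realizations of the spindle, but it also allows the combinatorial type to change.

\subsection{Contributions}\label{sec:contributions}

The first theorem concerns Todd's polytope $M_4$, which has dimension $4$ and eight facets, and on which monotone edge walks may need five steps.

\begin{maintheorem}[\cite{bbb}]
Todd's polytope $M_4$ has monotone circuit diameter $4$.
\end{maintheorem}

The upper bound in \cite{bbb} rests on a computer search through the $7112$ linear orientations of the graph of $M_4$, and the lower bound on a computer check of all triples of circuits. Section~\ref{sec:monotone} removes both computations. If start and optimum share a facet, the problem is $3$-dimensional, and there the monotone Hirsch bound goes back to Klee \cite{klee}. We prove the small case that we need. Up to symmetry, six ordered pairs of vertices remain, and for each of them one walk serves all objective functions. The first of these walks is taken from \cite{bbb}. For the lower bound, we choose an objective function that leaves very few options for the first two steps.

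The second theorem concerns the $5$-dimensional spindles $S_5^{48}$ of \cite{santos} and $S_5^{28}$, $S_5^{25}$ of \cite{msw}. Their apices are six edge steps apart, and this excess over the dimension produces the bounded Hirsch counterexamples.

\begin{maintheorem}[\cite{bbb}]
The spindles $S_5^{48}$, $S_5^{28}$, and $S_5^{25}$, and all their mild perturbations, have circuit length at most $5$.
\end{maintheorem}

The proof in \cite{bbb} computes the graph of each spindle, finds suitable $2$-faces three edges away from each apex, and analyzes their shape. In Section~\ref{sec:bounded} we instead take one edge step and translate the cone of the starting apex to the new point. This cuts out a $4$-dimensional spindle in a facet. A crude comparison of coefficients shows that a suitable first edge exists.

Two ingredients come from earlier work. Translated cones are used in \cite{bbb} for spindles whose cones are equal or nested. Santos, Stephen, and Thomas \cite{sst} proved that four edge steps suffice in a $4$-dimensional spindle, and Borgwardt, Stephen, and Yusun \cite{bsy} showed that each step can be made to enter a facet of the target, which lets them transfer the walk to a larger polyhedron. We include a short proof of the version we need, along the lines of the Euler characteristic argument in \cite{sst,st}. What is new here is the reduction from dimension five.

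We do not revisit the further results of \cite{bbb}, such as the conditions for more distant realizations or the computations in dimensions $20$ and $23$.

%---------------------------------------------------------------------
\section{The Monotone Hirsch Counterexample}\label{sec:monotone}

Section~\ref{sec:three} deals with walks inside a facet. The upper and lower bounds for $M_4$ follow in Sections~\ref{sec:upper} and~\ref{sec:lower}. Objective functions are arbitrary, so adjacent vertices may have equal values.

\subsection{Short Monotone Walks in Dimension Three}\label{sec:three}

\begin{lemma}\label{lem:three}
Let $Q$ be a simple $3$-polytope with at most seven facets. For every $\bb c$, every vertex $\bb u$ has a monotone edge walk of length at most $4$ to a minimizer of $\bb c$.
\end{lemma}

\begin{proof}
Fix a minimizing vertex $\bb v$, and let $F,G,H$ be its facets. Call an edge step \emph{downhill} if it lowers the objective or joins two minimizers. It suffices to reach $\bb v$ in at most four downhill steps, since we can stop at the first minimizer. In a face containing $\bb v$, every vertex has a downhill walk to $\bb v$. Such a walk stays downhill when it is shortened along a \emph{chord}, an edge between two of its nonconsecutive vertices. Hence $k-2$ steps suffice on a $k$-gon containing $\bb v$.

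Facets have at most six edges, so we may assume that $\bb u$ is not a minimizer and is \emph{remote}, meaning that it lies on none of $F,G,H$. There are at most four other facets, so any two remote vertices share two facets and are adjacent.

Walk downhill from $\bb u$ until one of $F,G,H$ is reached, say $F$. Continue within $F$ to $\bb v$, and then shorten the walk until it has no chords. Suppose that at least five steps remain. The first four vertices of the walk are remote or lie on $F$, and they are neither equal nor adjacent to $\bb v$. So they avoid $G$ and $H$. Each of $G,H$ also misses a neighbor of $\bb v$. As $Q$ has at most ten vertices, $G$ and $H$ have at most five each.

The walk has at most two remote vertices, so it ends with four consecutive vertices $\bb x,\bb y,\bb z,\bb v$ of $F$, none adjacent to $\bb u$. Since $\bb x$ is not adjacent to $\bb v$, there are distinct facets $K,L,M$ not containing $\bb v$ with
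\[
\bb x\in F\cap K\cap L,\qquad \bb y\in F\cap L\cap M,\qquad \bb z\in F\cap M .
\]
The remote vertex $\bb u$ lies on at least two of $K,L,M$, and it is adjacent to neither $\bb x$ nor $\bb y$. Hence it lies on $K$ and $M$, and not on $L$.

On the polygon $M$ we have $\bb c^\top\bb u>\bb c^\top\bb y\ge\bb c^\top\bb z$, so $\bb u$ has a strictly lower neighbor $\bb w\in M$. If $\bb w$ lies on $G$ or $H$, three more steps lead to $\bb v$. Otherwise $\bb w$ is remote, because $M\cap F$ is the edge $\bb y\bb z$. The only remote vertex outside $L$ is $\bb u$, so $\bb w\in L\cap M$. Thus $\bb w$ and $\bb z$ are the two neighbors of $\bb y$ on $M$. One of them is strictly higher than $\bb y$, since $\bb y$ is not a maximizer on $M$, and this must be $\bb w$. So $\bb u,\bb w,\bb y,\bb z,\bb v$ is downhill. \qed
\end{proof}

\subsection{The Upper Bound for Todd's Polytope}\label{sec:upper}

We have $M_4=\{\bb x\in\R^4\colon A\bb x\le\bb b,\ \bb x\ge\bb 0\}$ with
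\[
A=\begin{pmatrix}7&4&1&0\\4&7&0&1\\43&53&2&5\\53&43&5&2\end{pmatrix},\qquad
\bb b=\begin{pmatrix}1\\1\\8\\8\end{pmatrix}.
\]
We record a point by its slacks $(s_1,\dots,s_8)=(\bb b-A\bb x\mid\bb x)$. Facet $i$ is given by $s_i=0$, and a vertex is labeled by its facets. The symmetry $(x_1,x_2,x_3,x_4)\mapsto(x_2,x_1,x_4,x_3)$ permutes the facets by $(12)(34)(56)(78)$. The vertices are as follows, with their symmetric images in parentheses.
\[
\begin{array}{ll@{\qquad}ll}
5678 & (1,1,8,8\mid 0,0,0,0)              & 1246\ (1235) & (0,0,1,0\mid 1,0,3,6)/10\\
1234 & (0,0,0,0\mid 1,1,8,8)/19           & 2346\ (1345) & (1,0,0,0\mid 3,0,3,13)/25\\
1256 & (0,0,1,1\mid 0,0,1,1)              & 3467\ (3458) & (11,3,0,0\mid 24,0,0,80)/179\\
3478 & (1,1,0,0\mid 1,1,0,0)/12           & 1478\ (2378) & (0,24,80,0\mid 11,3,0,0)/89\\
1568\ (2567) & (0,1,6,3\mid 0,0,1,0)      & 1458\ (2367) & (0,2,3,0\mid 0,3,11,0)/23\\
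1678\ (2578) & (0,3,13,3\mid 1,0,0,0)/7   & 1467\ (2358) & (0,3,11,0\mid 2,0,0,3)/14
\end{array}
\]
Indeed, every triple contained in one of these twenty labels is contained in a second one. So the points are simple vertices whose neighbors are all listed, and the list is complete because the graph of a polytope is connected.

\begin{theorem}\label{thm:upper}
The monotone circuit diameter of $M_4$ is at most $4$.
\end{theorem}

\begin{proof}
Let $\bb u$ be the starting vertex. If it shares a facet with a minimizing vertex, apply Lemma~\ref{lem:three} to that facet. Otherwise the minimizer $\bb v$ is unique, and its label is the complement of that of $\bb u$. The objective is then, up to a constant, a positive combination of the four slacks that vanish at $\bb v$. So any walk along which none of these \emph{target slacks} increases is monotone.

The complementary pairs are $\{1234,5678\}$, $\{1256,3478\}$, $\{1458,2367\}$, and $\{2358,1467\}$. The symmetry reverses each of the last two, so six walks are needed.

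From $1234$ to $5678$, set the four coordinates to zero one after another. This is feasible because $A\ge0$. In two further cases, the list of vertices shows that an edge walk works:
\[
5678,\ 1678,\ 1467,\ 1246,\ 1234\qquad\text{and}\qquad 1256,\ 1246,\ 2346,\ 3467,\ 3478 .
\]
Table~\ref{tab:walks} gives the other three walks. Each step there preserves the slacks of three facets with independent normals, so it is a circuit. It also drives a positive slack to zero, so it is maximal. \qed
\end{proof}

\begin{table}[ht]
\caption{Three circuit walks on $M_4$. The target slacks are printed in bold.}\label{tab:walks}
\centering
$\setlength{\arraycolsep}{4pt}
\begin{array}{l|c|rrrr|rrrr}
\text{walk}&\text{step parallel to}&s_1&s_2&s_3&s_4&s_5&s_6&s_7&s_8\\\hline
3478\to1256 &     &\bb{1}&\bb{1}&0&0&\bb{1}&\bb{1}&0&0\\
(\text{slacks}\times12) &126&\bb{1}&\bb{1}&9&10&\bb{0}&\bb{1}&7&4\\
 &125&\bb{1}&\bb{1}&19&19&\bb{0}&\bb{0}&11&11\\
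 &256&\bb{0}&\bb{1}&17&14&\bb{0}&\bb{0}&12&11\\
 &156&\bb{0}&\bb{0}&12&12&\bb{0}&\bb{0}&12&12\\\hline
1458\to2367 &     &0&\bb{414}&\bb{621}&0&0&\bb{621}&\bb{2277}&0\\
(\text{slacks}\times4761) &357&460&\bb{0}&\bb{621}&2507&0&\bb{506}&\bb{2277}&1219\\
 &236&1351&\bb{0}&\bb{621}&4982&198&\bb{506}&\bb{0}&427\\
 &237&603&\bb{0}&\bb{621}&1836&594&\bb{0}&\bb{0}&2385\\
 &267&414&\bb{0}&\bb{0}&621&621&\bb{0}&\bb{0}&2277\\\hline
2358\to1467 &     &\bb{945}&0&0&\bb{3465}&0&\bb{630}&\bb{945}&0\\
(\text{slacks}\times4410) &247&\bb{623}&0&2002&\bb{3465}&406&\bb{0}&\bb{945}&2786\\
 &267&\bb{84}&0&231&\bb{0}&483&\bb{0}&\bb{945}&2478\\
 &467&\bb{0}&270&1305&\bb{0}&495&\bb{0}&\bb{945}&2160\\
 &146&\bb{0}&945&3465&\bb{0}&630&\bb{0}&\bb{0}&945
\end{array}$
\end{table}

\subsection{A Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
The monotone circuit diameter of $M_4$ is at least $4$.
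\end{theorem}

\begin{proof}
We minimize $s_3+s_4+\varepsilon(s_1+s_2)$, with $\varepsilon>0$ so small that no improving circuit increases $s_3+s_4$. The unique minimizer is $\bb v=(1,1,8,8)/19$. Consider a monotone circuit walk $\bb 0,\bb y_1,\bb y_2,\dots$ to $\bb v$.

Since $A\ge0$, a facet parallel to a vector $\bb g\ge\bb 0$ is parallel to every unit vector $\bb e_i$ with $g_i>0$. So the only nonnegative circuits are multiples of unit vectors, and $\bb y_1$ is a neighbor of $\bb 0$. By symmetry we may assume that it is $1568$ or $1678$.

Suppose that $\bb g=\bb y_2-\bb y_1$ is not an edge step. Write $A_i$ for the rows of $A$. As $\bb y_1$ lies on the edge $168$, the numbers $-A_1\bb g$, $g_2$, $g_4$ are nonnegative and not all zero. Hence
\begin{align*}
(18A_3-29A_4)\,\bb g&=-109A_1\bb g+143g_2+32g_4>0,\\
(29A_2-4A_3)\,\bb g&=-8A_1\bb g+23g_2+9g_4>0.
\end{align*}
Together with $(A_3+A_4)\bb g\ge0$, this gives $A_3\bb g>0$ and then $A_2\bb g>0$. So $\bb g$ is not parallel to facet $2$ or $3$. Nor is it parallel to the coordinate facet that misses $\bb y_1$: then $\bb g\ge\bb 0$, and $A_1\bb g\le0$ would force the edge direction $\bb e_4$.

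Thus $\bb g$ is parallel to facet $4$ and to two facets containing $\bb y_1$. In other words, it keeps $s_4$ constant and runs in a $2$-face spanned by two edges at $\bb y_1$. By the list of vertices, $s_4$ increases along one edge at $1568$ and decreases along three. At $1678$ it increases along two and decreases along two. This leaves $1\cdot3+2\cdot2$ possible steps:
\[
\setlength{\arraycolsep}{6pt}
\begin{array}{c|c|l|c}
\bb y_1&\text{$2$-face}&\bb y_2&\text{facets containing }\bb y_2\\\hline
1568&68&(5,0,0,0)/53&678\\
    &58&(0,5,0,0)/43&578\\
    &56&(0,0,3,5)/5&256\\\hline
1678&78&(401,689,0,0)/6720&378\\
    &67&(13,0,0,53)/105&267\\
    &16&(2,0,21,27)/35&126\\
    &18&(0,18,89,0)/161&158
\end{array}
\]
So $\bb y_2$ is one of these points or a neighbor of $\bb y_1$. In every case it lies on at most two of the facets $1,2,3,4$, and it shares no coordinate with $\bb v$, as its denominator is not divisible by $19$. Therefore $\bb v-\bb y_2$ is parallel to at most two facets. It is neither zero nor a circuit, so at least two more steps are needed. \qed
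\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove the first theorem of Section~\ref{sec:contributions}.

%---------------------------------------------------------------------
\section{The Bounded Hirsch Counterexamples}\label{sec:bounded}

We first construct walks in dimension four that are stopped only by facets of the target apex. Such walks remain maximal when the cone at the starting apex is moved back, which is how we use them in Section~\ref{sec:five}.

\subsection{Short Walks on $4$-Dimensional Spindles}\label{sec:four}

\begin{lemma}[cf.\ \cite{bsy,sst}]\label{lem:four}
Let $C,D\subseteq\R^4$ be full-dimensional pointed polyhedral cones with $C\cap-D=\{\bb 0\}$, and let $\bb v-\bb u\in\inte(C)\cap D$. Then $S=(C+\bb u)\cap(-D+\bb v)$ contains a walk from $\bb u$ to $\bb v$ with at most four steps, each of which
\begin{enumerate}
\item[(i)] is parallel to a line that is an intersection of facet hyperplanes of $C$ and $D$, and
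\item[(ii)] ends on a facet of $-D+\bb v$ that does not contain its starting point.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\bb u$ is \emph{generic}: the vector $\bb v-\bb u$ is interior to both cones and lies in no proper subspace $\lin X+\lin Y$, for faces $X$ of $C$ and $Y$ of $D$.

For $\bb z\in S$, let $X(\bb z)$ and $Y(\bb z)$ be the minimal faces of $C$ and $D$ containing $\bb z-\bb u$ and $\bb v-\bb z$, respectively. By genericity they span $\R^4$ together. So the minimal face of $S$ containing $\bb z$, which has direction space $\lin X(\bb z)\cap\lin Y(\bb z)$, has dimension $\dim X(\bb z)+\dim Y(\bb z)-4$. For a vertex $\bb z$, call $\dim X(\bb z)=4-\dim Y(\bb z)$ its \emph{level}. The apices have levels $0$ and $4$, and vertices of levels $1$ and $3$ are adjacent to $\bb u$ and $\bb v$, respectively. If $\bb z$ is interior to an edge, then both endpoints have level $\dim X(\bb z)$ or $\dim X(\bb z)-1$. An edge walk from $\bb u$ to $\bb v$ therefore skips no level, so level $2$ is not empty.

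For a $2$-face $X$ of $C$, the vertices of the polygon $(X+\bb u)\cap S$ are $\bb u$, two vertices of level $1$, and a possibly empty path of vertices of level $2$. Color these paths red, and define blue paths in the same way from $D$. Every vertex $\bb z$ of level $2$ lies on exactly one path of each color. These two paths meet only in $\bb z$, since $\lin X(\bb z)\cap\lin Y(\bb z)=\{\bb 0\}$.

The union of all paths is a planar graph. Indeed, it lies on the boundaries of both $C+\bb u$ and $-D+\bb v$, and so it avoids the line through $\bb u$ and $\bb v$. An open half-plane bounded by this line meets the two boundaries in a ray from $\bb u$ and a ray from $\bb v$, so it contains at most one point of the graph. These half-planes form a $2$-sphere.

We claim that some vertex is an end of both of its paths. Suppose not, so that every vertex has two edges of the same color. Take a connected component with $n$ vertices, $m$ edges, and $r$ faces, and call an angle between a red and a blue edge a \emph{corner}. A vertex of degree $k\in\{2,3,4\}$ has at most $2k-4$ corners, for a total of at most $4m-4n$. As all degrees are at least $2$, the boundary walk of a face never turns back along an edge. It cannot stay on one path, so it has a positive even number of corners. This number is not two, because a red and a blue path meet at most once. Hence $4r\le4m-4n$, contradicting Euler's formula $n-m+r=2$.

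The vertex in the claim has neighbors of levels $1$ and $3$. We obtain an edge walk through the levels $0,1,2,3,4$. It satisfies (i), and it satisfies (ii) because $\dim Y(\bb z)$ drops in each step.

In general, approximate $\bb u$ by generic points. The resulting walks stay in a bounded set, since $C\cap-D=\{\bb 0\}$. Along a subsequence they use the same four directions and the same four facets in (ii), and their points converge. In the limit, each step still ends on its facet and its direction is not parallel to that facet. Deleting steps of length zero gives the required walk. \qed
\end{proof}

\subsection{From Dimension Five to Dimension Four}\label{sec:five}

For a spindle $P=(C+\bb u)\cap(-D+\bb v)$, write $C=\{\bb g\colon U\bb g\ge\bb 0\}$ and $D=\{\bb g\colon V\bb g\ge\bb 0\}$, with the rows scaled so that $U(\bb v-\bb u)=\bb 1$ and $V(\bb v-\bb u)=\bb 1$. The largest entry of a vector $\bb a$ is denoted by $\max\bb a$.

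\begin{theorem}\label{thm:criterion}
Let $P$ be a $5$-dimensional spindle. Suppose that there are a linear function $\varphi$ and a vector $\bb h\in C$ with
\[
\max U\bb g\le\varphi(\bb g)\ \text{ for all }\bb g\in C,\qquad\text{and}\qquad\max V\bb h>\varphi(\bb h).
\]
Then there is a circuit walk of length at most $5$ from $\bb u$ to $\bb v$. The same is true in every mild perturbation of $P$.
\end{theorem}

\begin{proof}
Some row of $V$ exceeds $\varphi$ at $\bb h$, and hence at a generator $\bb g$ of an extreme ray of $C$. Thus $\max V\bb g>\max U\bb g\ge0$. Scale $\bb g$ so that $\max V\bb g=1$, and put $\bb y=\bb u+\bb g$. Then
\[
V(\bb v-\bb y)=\bb 1-V\bb g\ge\bb 0\ \text{ has a zero entry},\qquad\text{while}\qquad U(\bb v-\bb y)=\bb 1-U\bb g>\bb 0 .
\]
So an edge step leads from $\bb u$ to $\bb y$, and $\bb v-\bb y$ lies both on a facet $D'$ of $D$ and in the interior of $C$.

Let $L=\lin D'$ and $C'=C\cap L$. Lemma~\ref{lem:four}, applied in the hyperplane $L+\bb v$, gives a walk of at most four steps from $\bb y$ to $\bb v$ in $(C'+\bb y)\cap(-D'+\bb v)$. This set is contained in $P$, because $C+\bb y\subseteq C+\bb u$. The steps are circuits of $P$ by (i), since every facet hyperplane of $C'$ or $D'$ is the intersection of $L$ with a facet hyperplane of $C$ or $D$. They are maximal in $P$ by (ii).

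For the last assertion, note that $\varphi$ is positive on $C\setminus\{\bb 0\}$, as $C$ is pointed. Replace $\varphi$ by $(1+\delta)\varphi$ and $\bb h$ by $\bb h+\delta(\bb v-\bb u)$, for a small $\delta>0$. Now $U\bb h>\bb 0$, $\max V\bb h>\varphi(\bb h)$, and $\max U\bb g<\varphi(\bb g)$ for all unit vectors $\bb g\in C$. By compactness, these conditions survive small changes of $U$ and $V$. A mild perturbation changes the apices, and hence $U$ and $V$, only slightly. \qed
\end{proof}

Each of $S_5^{48}$, $S_5^{28}$, and $S_5^{25}$ has apices $(\pm1,0,0,0,0)$ and is given by inequalities
\[
(1,\bb p)^\top\bb x\le1\quad(\bb p\in Q^+),\qquad(-1,\bb p)^\top\bb x\le1\quad(\bb p\in Q^-),
\]
for finite sets $Q^\pm\subseteq\R^4$ that are listed in the Appendix. We use only the following properties.
\begin{enumerate}
\item[(a)] In all three cases, some $\bb p\in Q^-$ has $p_1\ge30$, and some $\bb p\in Q^+$ has $p_4\ge30$.
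\item[(b)] For $S_5^{48}$ and $S_5^{28}$, both sets are closed under negation, with $|p_1|\le18$ on $Q^+$ and $|p_4|\le18$ on $Q^-$.
\item[(c)] For $S_5^{25}$, both sets have at most $13$ elements, with $|p_1|\le1$ on $Q^+$ and $|p_4|\le1$ on $Q^-$.
\end{enumerate}

\begin{corollary}
The spindles $S_5^{48}$, $S_5^{28}$, and $S_5^{25}$, and all their mild perturbations, have circuit length at most $5$.
\end{corollary}

\begin{proof}
Properties (a)--(c) are unchanged if we exchange $Q^+$ with $Q^-$ and $p_1$ with $p_4$. So it suffices to verify the hypothesis of Theorem~\ref{thm:criterion} for $\bb u=(1,0,0,0,0)$ and $\bb v=-\bb u$. The rows of $U$ are then $(-1,-\bb p)/2$ for $\bb p\in Q^+$, and those of $V$ are $(-1,\bb p)/2$ for $\bb p\in Q^-$. All rows of $U$ are nonnegative on $C$.

For $S_5^{48}$ and $S_5^{28}$, the rows of $U$ come in pairs with sum $(-1,0,0,0,0)$, so we can take $\varphi(\bb g)=-g_1$. The vector $\bb h=(-18,1,0,0,0)$ lies in $C$, and $\max V\bb h\ge24>18=\varphi(\bb h)$.

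For $S_5^{25}$, let $\varphi$ be the sum of all rows of $U$, and let $\bb h=(-1,1,0,0,0)$. The entries of $U\bb h$ lie in $[0,1]$. So $\bb h\in C$, and $\max V\bb h\ge31/2>13\ge\varphi(\bb h)$. \qed
\end{proof}

%---------------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{bbb} Black, A.E., Borgwardt, S., Brugger, M.: On the circuit diameter conjecture for counterexamples to the Hirsch conjecture. Discrete Optim. \textbf{58}, 100910 (2025). Our comparisons refer to the version arXiv:2302.03977 of February 2023

\bibitem{bfh} Borgwardt, S., Finhold, E., Hemmecke, R.: On the circuit diameter of dual transportation polyhedra. SIAM J. Discrete Math. \textbf{29}, 113--121 (2015)

\bibitem{bsy} Borgwardt, S., Stephen, T., Yusun, T.: On the circuit diameter conjecture. Discrete Comput. Geom. \textbf{60}, 558--587 (2018)

\bibitem{klee} Klee, V.: Paths on polyhedra. I. J. Soc. Indust. Appl. Math. \textbf{13}, 946--956 (1965)

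\bibitem{kw} Klee, V., Walkup, D.W.: The $d$-step conjecture for polyhedra of dimension $d<6$. Acta Math. \textbf{117}, 53--78 (1967)

\bibitem{msw} Matschke, B., Santos, F., Weibel, C.: The width of five-dimensional prismatoids. Proc. London Math. Soc. \textbf{110}, 647--672 (2015)

\bibitem{natura} Natura, B.: Circuit diameter of polyhedra is strongly polynomial. arXiv:2602.06958 (2026)

\bibitem{santos} Santos, F.: A counterexample to the Hirsch conjecture. Ann. of Math. \textbf{176}, 383--412 (2012)

\bibitem{sst} Santos, F., Stephen, T., Thomas, H.: Embedding a pair of graphs in a surface, and the width of $4$-dimensional prismatoids. Discrete Comput. Geom. \textbf{47}, 569--576 (2012)

\bibitem{st} Stephen, T., Thomas, H.: An Euler characteristic proof that $4$-prismatoids have width at most $4$. arXiv:1101.3050 (2011)

\bibitem{sy} Stephen, T., Yusun, T.: Circuit diameter and Klee-Walkup constructions. arXiv:1503.05252 (2015)

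\bibitem{todd} Todd, M.J.: The monotonic bounded Hirsch conjecture is false for dimension at least $4$. Math. Oper. Res. \textbf{5}, 599--601 (1980)

\end{thebibliography}

\section*{Appendix}

These are the sets $Q^\pm$ for the spindles of \cite{santos,msw}, in the coordinates used in \cite{bbb}. Signs are chosen independently.

\begingroup\raggedright

\paragraph{The spindle $S_5^{48}$.}
\begin{itemize}
\item[$Q^+$:] $(\pm18,0,0,0)$, $(0,\pm18,0,0)$, $(0,0,\pm45,0)$, $(0,0,0,\pm45)$, $(\pm15,\pm15,0,0)$, $(0,0,\pm30,\pm30)$, $(0,\pm10,\pm40,0)$, $(\pm10,0,0,\pm40)$.
\item[$Q^-$:] $(0,0,0,\pm18)$, $(0,0,\pm18,0)$, $(\pm45,0,0,0)$, $(0,\pm45,0,0)$, $(0,0,\pm15,\pm15)$, $(\pm30,\pm30,0,0)$, $(\pm40,0,\pm10,0)$, $(0,\pm40,0,\pm10)$.
\end{itemize}

\paragraph{The spindle $S_5^{28}$.}
\begin{itemize}
\item[$Q^+$:] $(\pm18,0,0,0)$, $(0,0,\pm30,0)$, $(0,0,0,\pm30)$, $(0,\pm5,0,\pm25)$, $(0,0,\pm18,\pm18)$.
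\item[$Q^-$:] $(0,0,\pm18,0)$, $(0,\pm30,0,0)$, $(\pm30,0,0,0)$, $(\pm25,0,0,\pm5)$, $(\pm18,\pm18,0,0)$.
\end{itemize}

\paragraph{The spindle $S_5^{25}$.}
\begin{itemize}
\item[$Q^+$:] $(0,0,0,\pm32)$, $(0,0,\pm21,-7)$, $(0,0,\pm20,-4)$, $(0,0,\pm16,-15)$, $(\frac{3}{50},-\frac{1}{25},0,-30)$, $(-\frac{3}{50},-\frac{1}{25},0,30)$, $(\frac{3}{1000},\frac{7}{1000},0,-\frac{159}{5})$, $(-\frac{3}{1000},\frac{7}{1000},0,\frac{159}{5})$.
\item[$Q^-$:] $(60,0,0,0)$, $(-55,0,0,0)$, $(0,76,0,0)$, $(0,-33,0,0)$, $(44,34,0,0)$, $(8,-30,0,0)$, $(-34,36,0,0)$, $(-2,-32,0,0)$, $(-20,0,\frac15,-\frac15)$, $(\frac{2999}{50},0,-\frac{3}{25},-\frac15)$, $(\frac{299999}{5000},0,0,\frac{1}{100})$, $(-\frac{549}{10},0,\frac{1}{5000},\frac{1}{800})$, $(-54,0,\frac{1}{500},-\frac{1}{80})$.
\end{itemize}

\endgroup

\end{document}
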